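\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\gnp}{G_{n,p}}

\title{A short proof of the Loh--Sudakov theorem\\ on the strong chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is strongly $k$-colorable if, however its vertices are divided into parts of size $k$ (isolated vertices being added to fill the last part), it has a proper $k$-coloring in which every part receives all the colors. The least such $k$ is its strong chromatic number. For the random graph $\gnp$ with $p$ bounded away from 1, Loh and Sudakov proved that this parameter is almost surely $\Delta+1$ when $p \gg (\log^4 n/n)^{1/3}$, and $(1+o(1))\Delta$ when $p \gg (\log n/n)^{1/2}$, where $\Delta$ is the maximum degree. We derive both statements from one recoloring step and two elementary properties of $\gnp$. The proof is self-contained, and it extends the first statement to $p \gg (\log^3 n/n)^{1/3}$.
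\end{abstract}

\section{Introduction}

Given disjoint sets of vertices $V_1, \ldots, V_r$ in a graph $G$, an \emph{independent transversal}\/ is a choice of pairwise non-adjacent vertices, one from each set. Bollob\'as, Erd\H{o}s, and Szemer\'edi \cite{BES} asked how large the sets must be, in terms of the maximum degree $\Delta$, for such a choice to be always possible. The answer is $2\Delta$, by results of Haxell \cite{Ha-note} and of Szab\'o and Tardos \cite{ST}.

Strong coloring, introduced by Alon \cite{Al-arb} and Fellows \cite{Fe}, asks for a partition of the whole graph into independent transversals. Add fewer than $k$ isolated vertices to $G$ so that its order becomes a multiple of $k$. We call $G$ \emph{strongly $k$-colorable}\/ if, for each partition of the enlarged graph into parts of size $k$, some proper $k$-coloring uses every color on every part. The least such $k$ is the \emph{strong chromatic number}\/ $s\chi(G)$. Always $s\chi(G) \geq \Delta+1$, since for $k \leq \Delta$ one part can be placed inside the neighborhood of a vertex, leaving no color for that vertex.

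In the other direction, Alon \cite{Al-strong} proved that $s\chi(G) = O(\Delta)$, and Haxell \cite{Ha-strong} obtained the bound $3\Delta-1$. Aharoni, Berger, and Ziv \cite{ABZ} found a short recoloring proof of the bound $3\Delta$. The conjectured bound is $2\Delta$, which Lo and Sanhueza-Matamala \cite{LSM} confirmed asymptotically for dense graphs. Recently Zhang \cite{Zh} showed that independent parts of size $(1+o(1))\Delta$ suffice if each vertex has $o(\Delta)$ neighbors in each part. That result does not determine $s\chi$, because a part may contain an entire neighborhood.

Our subject is the random graph $\gnp$, in which each pair of $n$ vertices forms an edge independently with probability $p = p(n)$. An event holds \emph{almost surely}\/ (a.s.) if its probability tends to 1 as $n \to \infty$. Logarithms are natural, and $f \gg g$ means that $g = o(f)$. We give a short proof of the main theorem of Loh and Sudakov \cite[Theorem 1.1]{LS}, in the following slightly stronger form. Their statement has $\log^4 n$ in place of $\log^3 n$.

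\begin{theorem}
\label{thm:main}
Fix $\theta > 0$, let $p < 1-\theta$, and write $\Delta$ for the maximum degree of $\gnp$.
\begin{description}
\item[\hspace{12pt}(i)] If $p \gg \left(\frac{\log^3 n}{n}\right)^{1/3}$, then a.s.\ $s\chi(\gnp) = \Delta+1$.
\item[\hspace{12pt}(ii)] If $p \gg \left(\frac{\log n}{n}\right)^{1/2}$, then a.s.\ $s\chi(\gnp) = (1+o(1))\Delta$.
\end{description}
\end{theorem}

The proof in \cite{LS} removes three kinds of exceptional transversals, and then builds the others by Hall's theorem. It needs codegree estimates, two lemmas on domination, a case analysis to find a transversal through a prescribed vertex, and a separate argument for $p \geq 3/5$. We avoid these steps by coloring one vertex at a time, and exchanging a single color class for a new one whenever we get stuck.

The exchange is adapted from Aharoni, Berger, and Ziv \cite[Theorem 5.3]{ABZ}; see also \cite[Section 6]{LS-local} and \cite[Section 2]{Ra}. In their argument the new class must contain the vertex being colored. This is too much to ask here, since that vertex may be adjacent to all the candidates in another part. We therefore let it take part in the exchange too, so that no vertex of the new class is prescribed. We also order the vertices so that the one of maximum degree causes no difficulty.

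Section \ref{sec:proof} contains the proof, and Section \ref{sec:remarks} comments on the scope of the method. Throughout, $n$ is sufficiently large, and implicit constants may depend on $\theta$. The only result we quote is the Chernoff bound \cite[Corollary 2.3]{JLR}: a binomial random variable $X$ with mean $\mu$ satisfies $\pr{|X-\mu| \geq h} \leq 2e^{-h^2/(3\mu)}$ for $0 < h \leq \mu$.

\section{Strong chromatic number}
\label{sec:proof}

Let $\Delta = \Delta_1 \geq \Delta_2 \geq \cdots \geq \Delta_n$ be the degree sequence of $\gnp$. We will show that a.s.\ $s\chi(\gnp) \leq \max\{\Delta+1, \ \Delta_2 + O(p^{-1}\log n)\}$, which gives both parts of the theorem. We first collect the two facts about $\gnp$ that are needed.

\subsection{Properties of random graphs}

The first fact is classical (see Bollob\'as \cite[Chapter 3]{Bol}), and we prove it for completeness. The bound on the gap $\Delta - \Delta_2$ is used only for part (i) of the theorem.

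\begin{lemma}
\label{lem:degrees}
Let $\frac{\log n}{n} \ll p < 1-\theta$ and $0 \leq g \ll \sqrt{np/\log n}$. Then a.s.\ $\Delta \geq np/2$ and $\Delta - \Delta_2 > g$.
\end{lemma}

\noindent {\bf Proof.}\, Put $M = np + 3\sqrt{np \log n}$ and $L = \big\lfloor \sqrt{np/\log n} \big\rfloor$, so that $L \to \infty$. The Chernoff bound and a union bound over the vertices give $np/2 \leq \Delta \leq M$ almost surely.

Fix a vertex $u$, and let $b_j = \pr{d(u) = j}$. For $0 \leq j \leq M+L$ we have $j+1-np \leq 4\sqrt{np\log n}$, and so
\[
\frac{b_{j+1}}{b_j} \ = \ 1 - \frac{j+1-np}{(j+1)(1-p)} \ \geq \ 1 - \frac{4}{\theta L}.
\]
(The ratio is at least 1 unless $j+1 > np$, in which case the denominator exceeds $\theta np$.) Thus for $j \leq M$, each of the $L$ numbers $b_{j+2}, \ldots, b_{j+L+1}$ is at least $\big(1-\frac{4}{\theta L}\big)^{L+1} b_j \geq e^{-5/\theta} b_j$. Hence
\begin{equation}
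\label{eq:tail}
b_j \ \leq \ \frac{e^{5/\theta}}{L} \, \pr{d(u) \geq j+2} \qquad \text{for all } j \leq M.
\end{equation}

Let $D_u$ be the maximum degree of $\gnp - u$, which is independent of $d(u)$. Consider the events
\[
E_u: \ D_u \leq d(u) \leq \min\{D_u+g+1, M\}, \qquad\qquad F_u: \ d(u) \geq D_u+2.
\]
Conditioning on $D_u$ and applying (\ref{eq:tail}) to the at most $g+2$ values of $d(u)$ allowed by $E_u$, we get $\pr{E_u} \leq (g+2)e^{5/\theta}L^{-1}\, \pr{F_u}$. Every vertex other than $u$ has degree at most $D_u+1$ in $\gnp$. So $F_u$ makes $u$ the only vertex of maximum degree, and the events $F_u$ are disjoint. Therefore $\sum_u \pr{E_u} \leq (g+2)e^{5/\theta}L^{-1} = o(1)$. Finally, if $\Delta \leq M$ and $\Delta - \Delta_2 \leq g$, then a vertex $u$ of maximum degree has $D_u \leq d(u) \leq \Delta_2 + g \leq D_u+g+1$, so $E_u$ occurs. \hfill $\Box$

\vspace{0.35cm}

The second fact is a version of \cite[Lemma 2.3]{LS} for smaller sets. As in that paper, we beat a union bound by considering many disjoint partial transversals, but here we simply grow them greedily.

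\begin{lemma}
\label{lem:transversal}
Let $0 < p < 1-\theta$, and set $R = \lceil 2/p \rceil$, $q = e^{-2/\theta}$, and $\ell = \lceil 4q^{-1} R \log n \rceil$. Then a.s.\ any $R$ or fewer disjoint sets of $2\ell$ vertices in $\gnp$ have an independent transversal.
\end{lemma}

\noindent {\bf Proof.}\, Fix such sets $W_1, \ldots, W_j$. We make $\ell$ attempts to find an independent transversal. In step $i$ of an attempt, having chosen $w_1, \ldots, w_{i-1}$, we expose all pairs between these vertices and the remaining vertices of $W_i$. We let $w_i$ be the first remaining vertex of $W_i$ adjacent to none of them. If there is no such vertex, the attempt fails, and we discard $w_1, \ldots, w_{i-1}$ before starting the next one. An attempt discards at most one vertex from each set, so at least $\ell$ always remain.

No pair is exposed twice. Indeed, each pair exposed in an earlier attempt contains a discarded vertex, and the pairs exposed earlier in the current attempt do not meet $W_i$. Hence, conditionally on the past, each remaining vertex of $W_i$ is eligible to be $w_i$ independently with probability
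\[
(1-p)^{i-1} \ \geq \ (1-p)^{2/p} \ \geq \ e^{-2/(1-p)} \ \geq \ q.
\]
So an attempt fails with conditional probability at most $Re^{-q\ell} \leq Rn^{-4R} \leq n^{-3R}$, and all $\ell$ attempts fail with probability at most $n^{-3R\ell}$. There are at most $Rn^{2R\ell}$ choices for $W_1, \ldots, W_j$, and $Rn^{-R\ell} = o(1)$. \hfill $\Box$

\subsection{Proof of Theorem \ref{thm:main}}

The rest of the argument is deterministic. It is contained in the next lemma, whose proof follows the deduction of the theorem.

\begin{lemma}
\label{lem:recolor}
Let $m$ be a positive integer, and let the vertices of a graph $G$ be partitioned into parts $V_1, \ldots, V_r$ of size $k$. Suppose that
\begin{description}
\item[\hspace{12pt}(a)] one vertex $x$ has degree less than $k$, and all others have degree at most $k-2m$;
\item[\hspace{12pt}(b)] any $r$ or fewer disjoint sets of $m$ vertices have an independent transversal.
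\end{description}
Then $G$ has a proper $k$-coloring that uses every color on every part.
\end{lemma}

Assume $p \gg (\log n/n)^{1/2}$, which holds in both parts of the theorem. Take $R$ and $\ell$ from Lemma \ref{lem:transversal}, and put
\[
m = 2\ell = O\Big(\frac{\log n}{p}\Big), \qquad k = \max\{\Delta+1, \ \Delta_2+2m\}.
\]
Almost surely $\Delta \geq np/2$ and the conclusion of Lemma \ref{lem:transversal} holds. Add isolated vertices to $\gnp$ as in the definition of strong $k$-colorability, and consider any partition into $r = \lceil n/k \rceil \leq R$ parts of size $k$. Condition (a) holds with $x$ a vertex of maximum degree. For (b), choose an added vertex from each set that contains one, and apply Lemma \ref{lem:transversal} to the other sets. Thus Lemma \ref{lem:recolor} shows that a.s.
\begin{equation}
\label{eq:main}
\Delta+1 \ \leq \ s\chi(\gnp) \ \leq \ \max\{\Delta+1, \ \Delta_2+2m\}.
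\end{equation}
Since $np^2 \gg \log n$, we have $m = o(np) = o(\Delta)$, which proves (ii). If $np^3 \gg \log^3 n$, then $m \ll \sqrt{np/\log n}$. Lemma \ref{lem:degrees} with $g = 2m$ then gives $\Delta_2 + 2m < \Delta$ a.s., which proves (i). \hfill $\Box$

\vspace{0.35cm}

\noindent {\bf Proof of Lemma \ref{lem:recolor}.}\, Number the parts so that $x \in V_r$. We color the vertices one at a time, going through $V_1, \ldots, V_r$ in order and taking $x$ first within $V_r$. Colored vertices may change color, but the partial coloring will always be proper, with no color repeated in a part. Call a color \emph{free}\/ for a vertex if none of its neighbors currently has that color.

Let $v \in V_j$ be the next vertex. If some color is free for $v$ and unused in $V_j$, give it to $v$. This is possible when $v = x$, because then $d(v) < k$ and all colors are unused in $V_j$. So we may assume that $v \neq x$, and that every color free for $v$ is used in $V_j$.

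Pick a color $c$ unused in $V_j$. The class of $c$ is $\{s_1, \ldots, s_{j-1}\}$, where $s_i \in V_i$. Put $s_j = v$. None of $s_1, \ldots, s_j$ is $x$, since the first $j-1$ of them lie outside $V_r$. So by (a), each has at least $2m$ free colors. Choose a set $L_j$ of $m$ colors free for $v$, and for each $i < j$ choose a set $L_i$ of $m$ colors free for $s_i$ and disjoint from $L_j$. For $i \leq j$, let $W_i$ consist of the vertices of $V_i$ whose color lies in $L_i$. Every color of $L_i$ is used in $V_i$, so $|W_i| = m$. By (b), these sets have an independent transversal $w_1, \ldots, w_j$, with $w_i \in W_i$.

Now, simultaneously for all $i \leq j$, give $s_i$ the old color of $w_i$, and give $w_i$ the color $c$. (If $w_i = s_i$, it keeps the color $c$.) This permutes the colors within each $V_i$, $i<j$, and adds $c$ to the colors used in $V_j$, so no part has a repeated color. The class of $c$ is now the independent set $\{w_1, \ldots, w_j\}$. The class of any other color $c'$ has gained only vertices $s_i$ with $c' \in L_i$. These have no neighbors among its old members, since $c'$ was free for them. They are also not adjacent to each other: if $c' \in L_j$, the only possible newcomer is $v$, and otherwise all newcomers come from the old class of $c$. Hence the coloring is proper, and $v$ is now colored. \hfill $\Box$

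\section{Concluding remarks}
\label{sec:remarks}

The upper bound in (\ref{eq:main}) makes the error term in Theorem \ref{thm:main}(ii) explicit: a.s.\ $s\chi(\gnp) = \Delta + O(p^{-1}\log n)$. The proof also finds the coloring in polynomial time, since each vertex requires at most one run of the greedy procedure from Lemma \ref{lem:transversal}.

Loh and Sudakov expect that $s\chi(\gnp) = (1+o(1))\Delta$ for much smaller $p$. In support of this they prove a separate theorem \cite[Theorem 1.2]{LS}, not treated here, on the existence of a single independent transversal in sparse random graphs. Our argument does not reach that range. For $\frac{\log n}{n} \ll p \ll n^{-1/2}$, fix a set $W$ of $m = \lfloor np/2 \rfloor$ vertices. Since $mp = o(1)$, a.s.\ each $w \in W$ has $m$ neighbors outside $W$ that are adjacent to no other vertex of $W$. These $m$ sets of neighbors, together with $W$, form $o(1/p)$ disjoint sets of size $m$ with no independent transversal. So condition (b) fails, and further progress would have to use more about the particular sets $W_i$ that arise in the recoloring.

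\begin{thebibliography}{99}

\bibitem{ABZ} R. Aharoni, E. Berger, and R. Ziv, Independent systems of representatives in weighted graphs, \emph{Combinatorica} 27 (2007), 253--267.

\bibitem{Al-arb} N. Alon, The linear arboricity of graphs, \emph{Israel J. Math.} 62 (1988), 311--325.

\bibitem{Al-strong} N. Alon, The strong chromatic number of a graph, \emph{Random Structures Algorithms} 3 (1992), 1--7.

\bibitem{Bol} B. Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{BES} B. Bollob\'as, P. Erd\H{o}s, and E. Szemer\'edi, On complete subgraphs of $r$-chromatic graphs, \emph{Discrete Math.} 13 (1975), 97--107.

\bibitem{Fe} M. Fellows, Transversals of vertex partitions in graphs, \emph{SIAM J. Discrete Math.} 3 (1990), 206--215.

\bibitem{Ha-note} P. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001), 345--347.

\bibitem{Ha-strong} P. Haxell, On the strong chromatic number, \emph{Combin. Probab. Comput.} 13 (2004), 857--865.

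\bibitem{JLR} S. Janson, T. {\L}uczak, and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{LSM} A. Lo and N. Sanhueza-Matamala, An asymptotic bound for the strong chromatic number, \emph{Combin. Probab. Comput.} 28 (2019), 768--776.

\bibitem{LS-local} P. Loh and B. Sudakov, Independent transversals in locally sparse graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 904--918.

\bibitem{LS} P. Loh and B. Sudakov, On the strong chromatic number of random graphs, \emph{Combin. Probab. Comput.} 17 (2008), 271--286; arXiv:0706.2110.

\bibitem{Ra} L. Rabern, Coloring graphs with dense neighborhoods, arXiv:1209.3646.

\bibitem{ST} T. Szab\'o and G. Tardos, Extremal problems for transversals in graphs with bounded degree, \emph{Combinatorica} 26 (2006), 333--351.

\bibitem{Zh} X. Zhang, An Ore-type degree condition for packing independent transversals, arXiv:2612.00775.

\end{thebibliography}

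\end{document}
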